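# A Subtraction Scheme for Feynman Integrals with Power Divergences and Physical Kinematics

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a local subtraction scheme for dimensionally regularized Feynman integrals with ultraviolet (UV) and infrared (IR) divergences of any degree and with any Newton polytope. Power divergences are removed, without cutoffs, by scaleless terms selected by a sign rule on the cones of the normal fan. The divergences that remain are logarithmic and are removed using $u$-variables. The integral becomes a sum of absolutely convergent integrals multiplied by inverse powers of $\epsilon$, and each inverse power lowers the dimension of integration by one. The scheme extends to physical kinematics whenever no face of the Newton polytope has a Landau pinch.

## I. Introduction

Before a divergent Feynman integral can be expanded in $\epsilon$ and evaluated numerically, its poles must be separated from convergent integrals. Sector decomposition [1, 2] does this by cutting up the domain. Integration by parts [3, 4] avoids the cutting, but every pole then multiplies an integral of full dimension. A subtraction scheme keeps the domain whole and attaches the poles to lower-dimensional integrals.

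Hillman [5], building on Brown and Dupont [6], gave such a scheme for IR safe graphs with logarithmic UV subdivergences. Salvatori extended it to Euler integrals obeying a geometric condition [7, 8], and then to all logarithmically divergent Euler integrals with positive coefficients [9]. Ref. [9] contains a formula in terms of convergent integrals with step-function cutoffs. It also contains an "undamped" formula, whose integrals diverge and are defined by constant terms of successive primitives. It leaves two problems open: power divergences and non-Euclidean kinematics. Schnetz [10] (see also [11]) has since extended the undamped formula to power divergences for positive polynomials. That formula is designed for symbolic integration, and its integrals do not converge.

We construct a formula in terms of convergent integrals that solves the first problem in general, and the second in the absence of pinches. It reads

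$$
I(\epsilon)=\sum_{\sigma\in\Delta}\frac{J_\sigma(\epsilon)}{\prod_{\rho\in\sigma}\ell_\rho}. \tag{1}
$$

Here $\Delta$ is a simplicial fan, the product is over the rays of $\sigma$, and each $\ell_\rho$ is linear in $\epsilon$. The integral $J_\sigma$ has $\dim\sigma$ fewer integrations than $I$ and can be expanded under the integral sign. Its integrand is a finite sum of products of powers of polynomials, with no step functions.

The main step is Theorem 1, which reduces divergences of any degree to logarithmic ones on an arbitrary fan. Theorem 2 proves (1), and Theorem 3 carries it to physical kinematics. For massive graphs the $J_\sigma$ retain the factorization into lower-loop integrals found in [5].

## II. Feynman Polytopes

We study integrals of the form

$$
I=\int_{\mathbb R^n} f\,dy,\qquad f=x^{\nu}\,\mathcal N(x)\prod_j P_j(x)^{-c_j},\qquad x_i=e^{-y_i}. \tag{2}
$$

The exponents are affine in one or several regulators $\epsilon$ and are real at $\epsilon=0$. The $P_j$ and $\mathcal N$ are Laurent polynomials, and the coefficients of $\mathcal N$ may be polynomials in $\epsilon$. Rational powers of the $x_i$ are allowed, since rescaling $y$ removes them.

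For a graph $G$ with $L$ loops, we drop the overall gamma functions, set one $\alpha_e$ to $1$, and take

$$
f=\prod_e\alpha_e^{\nu_e}\;\mathcal U^{\,d_G-D/2}\,\mathcal F^{-d_G},\qquad d_G=\sum_e\nu_e-LD/2 .
$$

**Fans and faces.** Let $\Sigma$ be a complete fan of pointed rational cones refining the normal fans of the Newton polytopes of the $P_j$. The default choice is the normal fan of their Minkowski sum. The cones need not be simplicial. We write $\sigma^\circ$ for the relative interior of $\sigma$ and $N_\sigma$ for its span, and we fix a generator $\rho$ for each ray. The face polynomial $P_\sigma$ consists of the terms $x^a$ of $P$ that minimize $a\cdot y$ for $y\in\sigma^\circ$. In particular $P_0=P$.

Call $P$ *regular* if no $P_\sigma$ vanishes on the positive orthant and the values of $P$ there lie in a closed half-plane bounded by a line through $0$. A branch of the logarithm on that half-plane defines the powers of $P$ and of its face polynomials, which are also regular. Polynomials with positive coefficients are regular. Until Section V all $P_j$ are regular. A finite sum of integrands (2) with regular polynomials is called an *Euler function*.

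Let $C$ be an $n$-dimensional simplicial cone with integer generators $\rho_i$, contained in a cone of the normal fan of $P$. Put $y=-\sum_i\rho_i\log t_i$. Then $P=t^m\widetilde P(t)$, where the polynomial $\widetilde P$ restricts on each coordinate face to a face polynomial divided by a monomial. For regular $P$ it has no zero on $[0,1]^n$. Hence

$$
|P(x)|\asymp\max_{a\in\operatorname{supp}P}x^a , \tag{3}
$$

meaning that the ratio of the two sides is bounded above and below by positive constants. Conversely, suppose $|P|\asymp Q$, where $Q$ has positive coefficients. Going to infinity in each direction shows that $P$ and $Q$ have the same Newton polytope and that no $P_\sigma$ vanishes.

**Analytic continuation.** Given an Euler function $h$, divide $\mathbb R^n$ into cones $C$ as above and define

$$
\mathcal Lh(z,\epsilon)=\sum_C\int_C h\,e^{-z\cdot y}\,dy .
$$

Each term converges when the $\operatorname{Re}z\cdot\rho_i$ are large. Taylor expansion in the $t_i$ continues it meromorphically in $z$ and in all exponents. Subdividing $C$ does not change the result, so $\mathcal L$ is well defined and linear. It has two properties.

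* **(L1)** If $he^{-z\cdot y}$ is absolutely integrable for $z$ in an open ball, then $\mathcal Lh$ equals its integral there. Indeed, $\int_C$ is holomorphic on the ball plus the dual cone of $C$. This set is connected and meets the region where $\int_C$ was defined.
* **(L2)** Call a term *scaleless* if, in suitable rational linear coordinates, it is $e^{-ay_1}$ times an Euler function of the other variables. Then $\mathcal L$ annihilates it. Indeed, on a product fan the half-lines $\pm y_1>0$ give the factors $\pm1/(a+z_1)$.

By (L1), $\mathcal Lf$ is the usual continuation of (2) in the exponents, with $z$ an analytic regulator. The dimensionally regularized integral is $I(\epsilon)=\mathcal Lf(0,\epsilon)$.

**Expansion along a cone.** Write $P_j=P_{j,\sigma}+(P_j-P_{j,\sigma})$ and expand $f$ by the binomial series. Collecting terms by their scaling along $\sigma$ gives

$$
f\sim\sum_w f_{\sigma,w},\qquad f_{\sigma,w}(y+\xi)=e^{-w(\xi)-\ell(\xi)}f_{\sigma,w}(y)\quad(\xi\in\sigma). \tag{4}
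$$

The *weight* $w$ is a real linear form on $N_\sigma$ and does not depend on $\epsilon$. The regulators enter through

$$
\ell(\xi)=\delta\nu\cdot\xi-\sum_j\delta c_j\min_{a\in\operatorname{supp}P_j}a\cdot\xi ,
$$

where $\delta\nu$ and $\delta c_j$ are the parts of the exponents linear in $\epsilon$. We write $\ell_\rho=\ell(\rho)$.

Every factor taken from $P_j-P_{j,\sigma}$ raises the weight strictly on $\sigma^\circ$. So each $f_{\sigma,w}$ is a finite sum, and only finitely many weights are nonpositive on $\sigma$. The terms of $f_{\sigma,w}$ are scaleless if $\sigma\ne0$, and $f_{0,0}=f$.

For $\kappa\subseteq\tau$, re-expanding $f_{\kappa,w}$ along $\tau$ produces exactly the $f_{\tau,w'}$ with $w'|_\kappa=w$. This is because a binomial expansion can be carried out in two stages.

We write $h\approx h'$ *at* $y_0$ if there are $C,\delta>0$ such that

$$
|(h-h')(ty,\epsilon)|\le Ce^{-\delta t}\qquad\text{for } t\ge0,\quad |y-y_0|<\delta,\quad |\epsilon|<\delta .
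$$

Here $\epsilon$ is complex.

**Lemma 1.** *Given $\kappa\in\Sigma$ and $y_0$, let $\tau\supseteq\kappa$ be the unique cone with $y_0\in\tau^\circ+N_\kappa$. Then at $y_0$*

$$
f_{\kappa,w}\approx\sum_{w'|_\kappa=w,\;\; w'(y_0)\le0}f_{\tau,w'} .
$$

*Proof.* The leading part of $P_{j,\kappa}$ in the direction $y_0$ is $P_{j,\tau}$. Applying (3) to $P_{j,\tau}$ gives $P_{j,\kappa}/P_{j,\tau}-1\approx0$. Expand $f_{\kappa,w}$ in these small quantities to a high finite order. The prefactors grow at most exponentially, so the remainder is $\approx0$. By (3) and (4), a term of weight $w'$ is bounded at $ty$ by

$$
C\exp\big[-t\,w'(y_0)+Ct(|y-y_0|+|\epsilon|)\big].
$$

It is therefore $\approx0$ when $w'(y_0)>0$. ∎

**The resonant fan.** Call $\sigma$ *resonant* if a term of weight zero occurs in (4), before any cancellation. These are the terms that also produce the poles in [10]. By the re-expansion property, faces of resonant cones are resonant. Let $\Delta$ be a triangulation of the fan of resonant cones without new rays. If these cones are simplicial, no choice is needed.

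## III. $u$-Variables

**Construction.** For each $\tau\in\Delta$ and each ray $\rho$ of $\tau$, choose a ratio $u_{\rho,\tau}$ of polynomials with positive coefficients such that

$$
u_{\rho,\tau}(y+t\rho')=e^{-t\delta_{\rho\rho'}}\,u_{\rho,\tau}(y)\qquad\text{for all rays }\rho'\text{ of }\tau . \tag{5}
$$

A monomial solution always exists, because the rays of $\tau$ are linearly independent. The choices for different cones need not be related, so no geometric condition arises. For $\sigma\subseteq\tau$ define the damping factors

$$
v_{\rho,\tau}=(1+u_{\rho,\tau})^{-1-\ell_\rho},\qquad v_{\tau/\sigma}=\prod_{\rho\in\tau,\ \rho\notin\sigma}v_{\rho,\tau}.
$$

**Properties of the $u$'s.** The function $v_{\tau/\sigma}$ is an Euler function. It is invariant under translation by $N_\sigma$, and its modulus is at most $1$ for small $\epsilon$.

Let $y_0=\sum_{\rho\in\tau}\beta_\rho\rho$. Since $\log u_{\rho,\tau}$ has bounded gradient, (5) gives $\log u_{\rho,\tau}(ty)=-t\beta_\rho+O(1+t|y-y_0|)$. Hence at $y_0$

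$$
v_{\rho,\tau}\approx1\ \text{ if }\beta_\rho>0,\qquad v_{\rho,\tau}\approx0\ \text{ if }\beta_\rho<0 . \tag{6}
$$

**Massive graphs.** Let $G$ have nonzero masses and Euclidean momenta. A *block* is a single edge, a one-vertex irreducible subgraph, or $G$ itself. A *forest* is a set of proper blocks, pairwise nested or disjoint, such that no union of two or more disjoint members is a block. The indicator vectors of the members of a forest span a cone. These cones form a complete simplicial fan refining the normal fans of $\mathcal U$ and $\mathcal F$ [12, 13], and we take it as $\Sigma$.

For $\gamma\in\tau\cup\{G\}$, let $\gamma/\tau$ be $\gamma$ with the members of $\tau$ properly inside it contracted. Let $\alpha_{\gamma/\tau}$ be the sum of its edge parameters. For $\gamma\in\tau$, let $\gamma^+$ be the smallest member of $\tau\cup\{G\}$ properly containing $\gamma$. Then

$$
u_{\gamma,\tau}=\alpha_{\gamma/\tau}\big/\alpha_{\gamma^+/\tau} \tag{7}
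$$

solves (5). Indeed, rescaling $\gamma'\in\tau$ rescales the numerator exactly when $\gamma\subseteq\gamma'$, and the denominator exactly when $\gamma^+\subseteq\gamma'$. These variables play the role of those in [5].

## IV. Subtraction Scheme

**Power subtraction terms.** For $\sigma\in\Sigma$ define the finite sum

$$
g_\sigma=\sum_{\kappa\supseteq\sigma}(-1)^{\dim\kappa-\dim\sigma}\sum_{\substack{w=0\text{ on }\sigma\\ w<0\text{ on }\kappa\setminus\sigma}}f_{\kappa,w}. \tag{8}
$$

It vanishes unless $\sigma$ is resonant. In particular, $g_0$ is $f$ plus an alternating sum of scaleless terms, and a term is included only if it is power divergent along *every* ray of its cone.

In one variable this is the Cauchy–Saalschütz subtraction for the gamma function. For massive graphs, Taylor subtractions without cutoffs go back to Bergère and David [14]. In general, each term of (8) may introduce new divergences far from its own cone. We show that these cancel.

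**Theorem 1.** *Let $\sigma\subsetneq\mu$ be cones of $\Sigma$. Then $g_\sigma\approx g_\mu$ at every $y_0\in\mu^\circ+N_\sigma$. In particular, $g_\sigma\approx0$ there if $\mu$ is not resonant.*

The proof rests on an identity for cones. It is a variant, with strict inequalities, of those that Goresky, Kottwitz and MacPherson use to generalize Langlands' combinatorial lemma [15]. We write $[\,\cdot\,]$ for the indicator of a statement.

**Lemma 2.** *Let $\tau$ be a pointed polyhedral cone, let $0\ne y\in N_\tau$, and let $w$ be a linear form with $w(y)\le0$. Sum over the faces of $\tau$ to define*

$$
c=\sum_{\kappa\subseteq\tau}(-1)^{\dim\kappa}\,[\,w<0\text{ on }\kappa\setminus0\,]\;[\,y\in\tau^\circ+N_\kappa\,].
$$

*If $y\in\mu^\circ$ for a face $\mu$ with $w=0$ on $\mu$ and $w<0$ on $\tau\setminus\mu$, then $c=(-1)^{\dim\tau-\dim\mu}$. Otherwise $c=0$.*

*Proof.* Let $\chi$ be the valuation equal to $1$ on every nonempty closed convex polyhedron [16]. It can be computed fiber by fiber under a linear projection. Let $B$ be a nonempty relatively open convex polyhedron. The Euler–Poincaré relation gives $\chi(B)=(-1)^{\dim B-k}$ if the recession cone of $\overline B$ is a subspace of dimension $k$, and $\chi(B)=0$ otherwise. Therefore

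$$
\chi\big(\kappa^\circ\cap\{w>-1\}\big)=(-1)^{\dim\kappa}\,[\,w<0\text{ on }\kappa\setminus0\,].
$$

Let $A$ be the set of $\xi\in\tau$ with $\xi+\delta y\in\tau^\circ$ for all small $\delta>0$. It is the union of the $\kappa^\circ$ with $y\in\tau^\circ+N_\kappa$. Hence $c=\chi(A\cap\{w>-1\})$.

Now project along $y$, orienting the fibers by $y$. A fiber that misses $\tau^\circ$ misses $A$. Any other fiber meets $A$ in its intersection with $\tau$, minus the upper endpoint. This endpoint is finite unless $y\in\tau$. If $w(y)<0$, the condition $w>-1$ imposes a further strict upper bound. Intervals $[a,b)$ and $(-\infty,b)$ with finite $b$ have $\chi=0$. So $c=0$ unless $y\in\tau$ and $w(y)=0$.

In that remaining case, let $\mu$ be the face with $y\in\mu^\circ$. Every nonempty fiber is a closed half-line, with $\chi=1$. So $c=\chi(B)$, where $B$ is the image of $\tau^\circ\cap\{w>-1\}$ in $N_\tau/\mathbb Ry$. Since $\tau+\mathbb Ry=\tau+N_\mu$, the recession cone of $\overline B$ is the image of

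$$
(\tau+N_\mu)\cap\{w\ge0\}.
$$

If this set is a subspace, then $w$ vanishes on it and it lies in $N_\mu$. This happens exactly when $w=0$ on $\mu$ and $w<0$ on $\tau\setminus\mu$, and the set is then $N_\mu$. In that case $\dim B=\dim\tau-1$ and $k=\dim\mu-1$, which gives the stated sign. ∎

*Proof of Theorem 1.* Apply Lemma 1 to every term of (8). Up to terms $\approx0$, the result is a finite combination of the $f_{\tau,w}$ with $\tau\supseteq\sigma$, $y_0\in N_\tau$, $w|_\sigma=0$ and $w(y_0)\le0$. The coefficient of $f_{\tau,w}$ is

$$
\sum_{\sigma\subseteq\kappa\subseteq\tau}(-1)^{\dim\kappa-\dim\sigma}\,[\,w<0\text{ on }\kappa\setminus\sigma\,]\;[\,y_0\in\tau^\circ+N_\kappa\,].
$$

This is the sum in Lemma 2 for the image of $\tau$ in $N_\tau/N_\sigma$. The only cone containing $\sigma$ whose image has $y_0$ in its relative interior is $\mu$. So the coefficient is $(-1)^{\dim\tau-\dim\mu}$ when $\tau\supseteq\mu$, $w=0$ on $\mu$ and $w<0$ on $\tau\setminus\mu$. It vanishes otherwise. These are the terms of $g_\mu$. ∎

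**Uniqueness.** Suppose that no ray is resonant. Theorem 1 and compactness of the unit sphere show that $g_0$ decays exponentially. By (L1) and (L2), the continued integral is then the single convergent integral $I=\int g_0\,dy$.

Moreover, $g_0$ is the only exponentially decaying function that differs from $f$ by finitely many scaleless terms. The difference of two such functions has vanishing Fourier transform, again by (L1) and (L2). So the sign rule in (8) is forced.

**Logarithmic subtraction terms.** For $\sigma\in\Delta$, put $g_\sigma=g_{\bar\sigma}$, where $\bar\sigma$ is the smallest cone of $\Sigma$ containing $\sigma$. Define recursively, starting from the maximal cones of $\Delta$,

$$
r_\sigma=g_\sigma-\sum_{\tau\in\Delta,\ \tau\supsetneq\sigma}v_{\tau/\sigma}\,r_\tau . \tag{9}
$$

This is a Bogoliubov-type recursion, and a smooth counterpart of Eq. (21) of [9]. Each $r_\sigma$ is an Euler function that scales by $e^{-\ell(\xi)}$ under translation by $\xi\in\sigma$. Set

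$$
J_\sigma=\int r_\sigma\prod_{\rho\in\sigma}\delta(\log u_{\rho,\sigma})\,dy=\int_{S_\sigma}r_\sigma\prod_{\rho\in\sigma}u_{\rho,\sigma}^{-\ell_\rho}\,d\bar y . \tag{10}
$$

Here $S_\sigma$ is any linear complement of $N_\sigma$. Its measure is fixed by $y=\bar y+\sum_\rho t_\rho\rho$ and $dy=d\bar y\prod_\rho dt_\rho$.

**Theorem 2.** *Let $f$ be any integrand (2) with regular polynomials.*

*(a) There are $C,\delta>0$ with $|r_\sigma|\le Ce^{-\delta|\bar y|}$ on $S_\sigma$ for all complex $|\epsilon|<\delta$. Thus $J_\sigma$ is holomorphic at $\epsilon=0$, and its Taylor coefficients are the absolutely convergent integrals of the Taylor coefficients of its integrand.*

*(b) If no resonant ray has $\ell_\rho\equiv0$, then (1) holds near $\epsilon=0$.*

The hypothesis in (b) says that the regulator acts on every ray that produces a pole. It can always be met by adding analytic regulators to $\nu$.

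*Proof of (a).* Fix $\sigma\in\Delta$ and $y_0\notin N_\sigma$. There is at most one $\mu\in\Delta$ with $\mu\supseteq\sigma$ and $y_0\in\mu^\circ+N_\sigma$, and it is not $\sigma$. We first claim that at $y_0$

$$
g_\sigma\approx g_\mu\ \text{ if }\mu\text{ exists},\qquad g_\sigma\approx0\ \text{ otherwise}. \tag{11}
$$

If $\mu$ exists, then $y_0\in\bar\mu^\circ+N_{\bar\sigma}$. Either $\bar\mu=\bar\sigma$ and the two functions are equal, or Theorem 1 applies. If $\mu$ does not exist, take $\xi\in\sigma^\circ$. For small $\delta>0$, the point $\xi+\delta y_0$ lies in no cone of $\Delta$. It therefore lies in the relative interior of a nonresonant cone of $\Sigma$ containing $\bar\sigma$, and Theorem 1 gives $g_\sigma\approx0$.

We now show that $r_\sigma\approx0$ at every $y_0\notin N_\sigma$, by descending induction on $\sigma$. By compactness of the unit sphere of $S_\sigma$, this gives the bound in (a). By the scaling of $r_\sigma$, it also gives $|r_\sigma|\le Ce^{C|\epsilon||y|}$ on all of $\mathbb R^n$.

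Consider a term $v_{\tau/\sigma}r_\tau$ of (9). There are three cases.

1. If $y_0\notin N_\tau$, the term is $\approx0$ by induction.
2. If $y_0\in N_\tau$ but $y_0\notin\tau+N_\sigma$, then $y_0$ has a negative coefficient on a ray of $\tau$ outside $\sigma$. The term is $\approx0$ by (6).
3. If $y_0\in\tau+N_\sigma$, then $\mu$ exists and $\tau\supseteq\mu$. The coefficients of $y_0$ on the rays of $\mu$ outside $\sigma$ are positive. By (6), the term is $\approx v_{\tau/\mu}r_\tau$.

If $\mu$ does not exist, the sum in (9) is thus $\approx0$. If it exists, the sum is $\approx\sum_{\tau\supseteq\mu}v_{\tau/\mu}r_\tau$, which equals $g_\mu$ by (9) for $\mu$. In both cases (11) gives $r_\sigma\approx0$.

The factors $u_{\rho,\sigma}^{-\ell_\rho}$ are $O(e^{C|\epsilon||\bar y|})$ and do not spoil the decay. Cauchy's estimates then give the statement about Taylor coefficients.

*Proof of (b).* By (L2), and by (9) for the zero cone,

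$$
\mathcal Lf=\mathcal Lg_0=\sum_{\sigma\in\Delta}\mathcal L\big(v_{\sigma/0}\,r_\sigma\big).
$$

Fix $\sigma$ and write $z_\rho=z\cdot\rho$. For small $\epsilon$ there is an open set of small $z$ with $\operatorname{Re}(\ell_\rho+z_\rho)>0$ for all $\rho\in\sigma$. On this set each $t_\rho$ integral is a beta function,

$$
\int_{\mathbb R}\frac{e^{-(\ell_\rho+z_\rho)t}\,dt}{(1+u\,e^{-t})^{1+\ell_\rho}}=u^{-\ell_\rho-z_\rho}\,B(\ell_\rho+z_\rho,\,1-z_\rho).
$$

By (a), the whole integral converges absolutely. So (L1) gives

$$
\mathcal L\big(v_{\sigma/0}r_\sigma\big)=\prod_{\rho\in\sigma}B(\ell_\rho+z_\rho,1-z_\rho)\int_{S_\sigma}r_\sigma\,e^{-z\cdot\bar y}\prod_{\rho\in\sigma}u_{\rho,\sigma}^{-\ell_\rho-z_\rho}\,d\bar y .
$$

The last integral is holomorphic near $(z,\epsilon)=(0,0)$, so this identity extends meromorphically to a neighborhood of that point. Setting $z=0$ and using $B(\ell,1)=1/\ell$ gives (1). ∎

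For a single regulator, the coefficient of $\epsilon^{-k}$ therefore involves only integrals of dimension at most $n-k$. The highest pole in (1) has order at most the largest dimension of a resonant cone, whatever the degree of divergence.

**Factorization.** Consider a massive graph with the variables (7). Iterating the UV factorization of the Symanzik polynomials gives, for a forest $\sigma$,

$$
\mathcal U_\sigma=\mathcal U_{G/\sigma}\prod_{\gamma\in\sigma}\mathcal U_{\gamma/\sigma},\qquad \mathcal F_\sigma=\mathcal F_{G/\sigma}\prod_{\gamma\in\sigma}\mathcal U_{\gamma/\sigma}.
$$

Each term of $f_{\sigma,0}$ is a monomial times powers of these polynomials. It is therefore a product $\prod_\Gamma h_\Gamma$ over $\Gamma\in\sigma\cup\{G\}$. Here $h_\Gamma$ is a Feynman integrand of $\Gamma/\sigma$ with shifted indices and dimension, and it has degree zero at $\epsilon=0$.

The forests containing $\sigma$ form a product of fans, one for each $\Gamma/\sigma$ [17]. The conditions in (8) are imposed ray by ray. Each $u_{\gamma,\tau}$ with $\gamma\notin\sigma$ depends on the edges of only one $\Gamma/\sigma$. So (8) and (9) are solved factor by factor on each product $\prod_\Gamma h_\Gamma$. Finally, the delta functions in (10), together with the projective gauge, set every $\alpha_{\Gamma/\sigma}$ to $1$.

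Thus $J_\sigma$ is a finite sum of products of subtracted integrals of the graphs $\Gamma/\sigma$. Each factor converges by Theorem 2(a), whose proof uses only that the $\ell_\rho$ in the damping factors are small. This extends the factorization of [5] to subdivergences of any degree.

## V. Physical Kinematics

Now let $P_1=F$ have real coefficients of either sign, and let the other $P_j$ have positive coefficients. We may assume that all polynomials have nonnegative integer exponents. We also assume that the Minkowski sum of the Newton polytopes has dimension $n$, since otherwise the integral is scaleless.

Let $Q$ be $F$ with its coefficients replaced by their absolute values. To define $I$ with the Feynman prescription, start from exponents for which each term of (2) decays exponentially when $F$ is replaced by $Q$. Replace $F$ by $F-i\eta Q$, let $\eta\to0^+$, and continue in the exponents.

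**Contour.** Write $\theta_k=x_k\partial/\partial x_k$. Call $F$ *pinch-free* if the Landau equations

$$
F_\sigma=\theta_1F_\sigma=\dots=\theta_nF_\sigma=0
$$

have no solution in the positive orthant for any $\sigma\in\Sigma$. We use the deformation

$$
\Phi_k(x)=x_k\,(1-i\lambda b_k),\qquad b_k=\theta_kF/Q . \tag{12}
$$

Gradient deformations are standard; see [18] for their use with tropical methods. The denominator $Q$ makes (12) rational, with a finite limit on every face. We deform before subtracting, so that each subtraction term inherits its own limit of the contour.

**Theorem 3.** *Let $F$ be pinch-free. For small $\lambda>0$, the pullback $f_\lambda\,dy$ of $f\,dy$ under $\Phi$ has the form (2) with regular polynomials. It admits the same fan $\Sigma$, has the same $\ell$, and has no new weights. Moreover $I=\mathcal Lf_\lambda|_{z=0}$, so Theorem 2 applied to $f_\lambda$ computes $I$.*

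*Proof.* The $b_k$ and their $\theta$-derivatives are bounded. Write $|b|^2=\sum_kb_k^2$. The leading part of $F^2+\sum_k(\theta_kF)^2$ along $\sigma$ is the same expression in $F_\sigma$, which is positive by hypothesis. So (3) gives

$$
(F/Q)^2+|b|^2\ge c_0>0 .
$$

Expanding each monomial to first order in $\lambda$, we find uniformly in $x$

$$
F(\Phi)=F-i\lambda Q|b|^2+O(\lambda^2Q|b|^2).
$$

For small $\lambda$ this gives $\operatorname{Im}F(\Phi)\le-\lambda Q|b|^2/2$. Where $|b|^2\ge c_0/2$, it follows that $|F(\Phi)|\ge\lambda c_0Q/4$. Elsewhere $|F|\ge Q\sqrt{c_0/2}$, and the correction is only $O(\lambda Q)$. Hence $F(\Phi)$ lies in the closed lower half-plane and $|F(\Phi)|\asymp Q$. For a polynomial $P$ with positive coefficients, we simply have $P(\Phi)=P\,(1+O(\lambda))$.

Write $\Phi_k=x_kQ_k/Q$, where $Q_k=Q-i\lambda\theta_kF$, and let $m_j=\deg P_j$. By the converse to (3), the polynomials $Q_k$ and $Q^{m_j}P_j(\Phi)$ are regular. Their Newton polytopes are $\operatorname{Newt}F$ and $m_j\operatorname{Newt}F+\operatorname{Newt}P_j$. The Jacobian and $\mathcal N(\Phi)$ are polynomials divided by powers of $Q$ and the $Q_k$. So $f_\lambda$ has the form (2), with the same fan and the same $\ell$. Every new monomial is an old one times monomials of $F$, compensated by powers of $Q$ or $Q_k$, so no new weights occur.

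Finally, take exponents in the region of decay and let $\eta>0$. For every deformation parameter between $0$ and $\lambda$,

$$
\operatorname{Im}\big[F(\Phi)-i\eta Q(\Phi)\big]\le-\eta Q/2 .
$$

The form is thus holomorphic along the whole homotopy and decays exponentially. By Stokes' theorem, the deformation does not change its integral. On the deformed contour, $|F(\Phi)-i\eta Q(\Phi)|\asymp Q$ uniformly as $\eta\to0$. Dominated convergence gives $I=\int f_\lambda\,dy$, and continuation in the exponents completes the proof. ∎

## VI. Examples

**Triangle in two dimensions.** The massless triangle with one off-shell leg, $p^2=1$ and $D=2-2\epsilon$, has

$$
f=(x_1x_2)^{-1-\epsilon}(1+x_1+x_2)^a,\qquad a=1+2\epsilon .
$$

The rays $x_1\to0$ and $x_2\to0$ carry overlapping IR power divergences. They and their common cone are resonant, with $\ell_1=\ell_2=-\epsilon$. Eq. (8) gives

$$
\begin{aligned}
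g_0&=(x_1x_2)^{-1-\epsilon}\big[(1+x_1+x_2)^a-(1+x_1)^a-(1+x_2)^a+1\big],\\
g_1&=a\,(x_1x_2)^{-\epsilon}\big[(1+x_2)^{a-1}-1\big]/x_2,\\
g_{12}&=a(a-1)(x_1x_2)^{-\epsilon},
\end{aligned}
$$

and $g_2$ by symmetry. Take $u_i=x_i$. Expanding under the integral sign, and doing the $x_1$ integral in $J_0$, gives

$$
\begin{aligned}
J_{12}&=2\epsilon(1+2\epsilon),\qquad J_1=J_2=2\epsilon+2\big(1+\zeta(2)\big)\epsilon^2+O(\epsilon^3),\\
J_0&=2\epsilon\int_0^\infty\frac{dx}{x}\left[\frac{\log(1+x)+\frac12\log^2(1+x)}{x}-\frac1{1+x}\right]+O(\epsilon^2).
\end{aligned}
$$

The last integral equals $1+\zeta(2)$. Therefore

$$
I=\frac{J_{12}}{\epsilon^2}-\frac{2J_1}{\epsilon}+J_0=\frac2\epsilon-2\big(1+\zeta(2)\big)\epsilon+O(\epsilon^2).
$$

This agrees with the exact value $\Gamma(-1-\epsilon)^2/\Gamma(-1-2\epsilon)$.

**Pyramid.** Let $f=x^\nu P^{-c}$ with $P=(1+x_1)(1+x_2)+x_3$. This polynomial is used in [9] with logarithmic exponents. We expand instead around $\nu=(0,-\frac12,1)$ and $c=1$.

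The cone of the apex is not simplicial. Its rays are, in cyclic order,

$$
\rho_1=(1,0,0),\quad\rho_2=(0,1,0),\quad\rho_3=(-1,0,-1),\quad\rho_4=(0,-1,-1),
$$

with leading weights $0,-\frac12,0,\frac12$. The only nonzero resonant cones are the rays $\rho_1$ and $\rho_3$, so (1) has only simple poles. Sectors containing the diagonal $\rho_1\rho_3$ would have cancelling double poles. At the expansion point,

$$
J_{\rho_1}=\int\frac{dx_2\,dx_3}{x_2x_3}\;x_2^{-1/2}x_3\left[\frac1{1+x_2+x_3}-\frac1{1+x_3}\right]=-2\pi ,
$$

and $J_{\rho_3}$ is the same by symmetry. The exact value is

$$
I=\frac{\Gamma(\nu_1)\Gamma(\nu_2)\Gamma(\nu_3)\,\Gamma(c-\nu_1-\nu_3)\,\Gamma(c-\nu_2-\nu_3)}{\Gamma(c)\,\Gamma(c-\nu_3)} .
$$

Its leading behavior is indeed $-2\pi\,(1/\ell_{\rho_1}+1/\ell_{\rho_3})$.

**Sunrise in six dimensions.** For nonzero masses and $D=6-2\epsilon$, the three one-loop subgraphs are quadratically divergent. They give the only resonant rays, each with $\ell=\epsilon$. For the subgraph $12$, set $\alpha_3=1$, $\alpha_1=u\xi$ and $\alpha_2=u\bar\xi$, where $\bar\xi=1-\xi$ and $u=u_{12}$ is the variable (7). Then

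$$
\begin{aligned}
f_{12,-1}&=u^{-1+\epsilon}\,\xi\bar\xi\,m_3^{6-4\epsilon},\\
f_{12,0}&=u^{\epsilon}\,\xi\bar\xi\,m_3^{4-4\epsilon}\big[(3-2\epsilon)(m_1^2\xi+m_2^2\bar\xi+p^2\xi\bar\xi)-(3-\epsilon)m_3^2\,\xi\bar\xi\big].
\end{aligned}
$$

Formula (1) becomes

$$
I=\frac1\epsilon\sum_{i<j}J_{ij}+\int dy\,\Big[f-\sum_{i<j}\Big(f_{ij,-1}+\frac{f_{ij,0}}{(1+u_{ij})^{1+\epsilon}}\Big)\Big],
$$

with

$$
J_{12}=\tfrac16\,m_3^{4-4\epsilon}\big[(3-2\epsilon)(3m_1^2+3m_2^2+p^2)-(3-\epsilon)m_3^2\big].
$$

The proper face polynomials have positive coefficients. The only positive solution of the Landau equations occurs at $-p^2=(m_1+m_2+m_3)^2$. So above this threshold the scheme applies to $f_\lambda$, by Theorem 3.

**Crown graph.** The massless on-shell graph $K_{2,4}$ is cited in [8] as lying outside existing subtraction methods. Let $\alpha_i,\beta_i$ be the parameters of the two edges at the $i$-th external vertex, and put $q_i=\beta_i/\alpha_i$. With $s_{12}+s_{13}+s_{14}=0$,

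$$
\mathcal F=\alpha_1\alpha_2\alpha_3\alpha_4\big[s_{12}(q_1-q_3)(q_2-q_4)+s_{13}(q_1-q_2)(q_3-q_4)\big].
$$

This has a pinch where all $q_i$ are equal. Following Gardi, Herzog, Jones and Ma [19], split the domain by the order of the $q_i$. This is done before continuation, at exponents with $\operatorname{Re}c_1<0$ for which the integral converges absolutely.

For $q_1<q_2<q_3<q_4$, use $q_1$ and the differences $h_i=q_{i+1}-q_i$ as variables. The other polynomials keep positive coefficients, and the bracket becomes

$$
s_{12}\,h_2(h_1+h_2+h_3)-s_{14}\,h_1h_3 .
$$

Its proper faces are monomials and binomials, which have no pinch. At $h_2=1$, its only critical value is $-s_{12}s_{13}/s_{14}$. The other orderings permute the invariants. So when all three invariants are nonzero, the crown is a sum of $24$ integrals to which Theorems 2 and 3 apply, for any indices and numerators.

## VII. Outlook

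Formula (1) gives the $\epsilon$-expansion of a Euclidean or pinch-free Feynman integral in terms of convergent integrals, with no restriction on the degree of divergence or on the Newton polytope.

General pinches remain outside the scheme. It applies to them only after a change of variables has moved the pinch to the boundary, as for the crown, and we have no general rule for finding one.

We have also not implemented the scheme or compared its cost with sector decomposition. The integrands $r_\sigma$ involve cancellations between growing terms, which a numerical implementation will have to control. The freedom in (5) may help with this, and it may also allow $u$-variables that preserve linear reducibility.
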